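\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}
\newcommand{\M}{\mathbf{M}}
\newcommand{\BigM}{\mathbf{BigM}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Distortion of Online Matroid Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online matroid embedding maps a matroid, as its elements arrive, into a host matroid that is fixed in advance. Cristi, D\"utting, Kleinberg, Paes Leme and Patel showed that exact embeddings exist for binary matroids but not for all matroids, and proposed to allow distortion. We show that the optimal distortion for matroids of rank $r$ is $\Theta(r)$. In other words, no host of any size improves by more than a constant factor on mapping all elements to one point. This holds for randomized embeddings, in random arrival order, and on $r^{O(1)}$ elements. No lower bound growing with $r$ was known for general hosts. We also prove that matroids representable over any infinite field require distortion $r^{\Omega(1)}$, and that $\F_2$ and $\F_3$ are the only fields whose matroids have exact online embeddings.
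\end{abstract}

\section{Introduction}

Many online algorithms work with a matroid that they know only through independence queries on the elements seen so far. The best-known example is the matroid secretary problem (MSP) \cite{BIK07}. Cristi et al.~\cite{CDK25} proposed a general way to remove this uncertainty: fix a large matroid $\BigM$, and copy the input into it one element at a time. They constructed such embeddings for binary and laminar matroids, and showed by an example of rank three that no host works for all matroids. Following the theory of metric embeddings, they then defined embeddings that preserve rank only up to a factor $\beta$, the distortion.

Is there a host into which every matroid embeds online with small distortion? There are reasons to hope so. The host may be arbitrarily large, so offline there is no obstruction at all. A counterexample of rank three can force only a constant loss. Also, for metrics, where exact embeddings fail too, polylogarithmic distortion is achievable \cite{Bou85,IMSZ10}. The known superconstant lower bounds for matroids concern special hosts, such as free or graphic ones. For general hosts, they leave open every value between a constant and the rank $r$, which is the distortion of the map that sends all non-loops to a single point. We show that this trivial map is optimal up to a constant factor.

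\subsection{Our Contribution}

\paragraph{The Optimal Distortion}
Our main result is Theorem~\ref{thm:main}: every randomized online embedding of rank-$r$ matroids, into any host, has distortion $\Omega(r)$. The hard matroids have polynomially many elements and arrive in uniformly random order. The definition in \cite{CDK25} forbids the embedding from ever increasing the rank of a set. If this is required only in expectation, we call the distortion \emph{weak}, and the lower bound is still $\Omega(r/\log^4 r)$ (Theorem~\ref{thm:weak}). Table~\ref{tab} lists our bounds.

\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
Inputs & Hosts & Lower bound & Upper bound & Theorem\\
\midrule
rank $r$ & all & $\Omega(r)$ & $r$ & \ref{thm:main}\\
rank $r$ & all & $\Omega(r/\log^4 r)$, even weak & $r$ & \ref{thm:weak}\\
$n$ elements & all & $\Omega(n^{1/4}/\log^{3/2}n)$, even weak & $O(\sqrt n)$ & \ref{thm:size}\\
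rank $r$, over an infinite field & all & $\Omega(r^{1/9}/\log r)$, even weak & $r$ & \ref{thm:linear}\\
$n$ elements & representable & $\Omega(\sqrt{n/\log n})$ & $O(\sqrt n)$ & \ref{thm:linhost}\\
\bottomrule
\end{tabular}
\caption{Distortion of online embeddings. The upper bounds are in Lemma~\ref{lem:upper}.}
\label{tab}
\end{table}

A lower bound for all hosts cannot use any property of the host beyond the matroid axioms. What we use is that the host contains an image for every element that \emph{could} arrive next. The proof has two steps.

\bigskip\emph{Step 1: Hiding Incidences.}
We construct matroids with many flats of constant rank, where each element lies on $k$ of these flats. The flats are the vertices of a sparse random graph, and the next element may lie on essentially any $k$-clique. The elements seen so far do not reveal which clique it will be. Any one input uses so few cliques that its rank is large (Sections~\ref{sec:hide} and~\ref{sec:instance}).

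\bigskip\emph{Step 2: Collapsing the Host.}
The host must provide a common point for almost all cliques at once. A short lemma (Section~\ref{sec:resample}) shows that such a point also lies in the span of $k$ ``resampled'' flats, once $2^k$ is large compared with the rank of a flat. Our construction needs flats of rank only $O(k^2)$, so a constant $k$ suffices. Two applications of the lemma and a sampling argument then place all but an $O(1/r)$ fraction of the image in one flat of constant rank (Section~\ref{sec:proofmain}).

\paragraph{Representable Matroids}
If the elements arrive as vectors, the ambient space is an exact host. Theorem~\ref{thm:linear} shows that over an infinite field, an independence oracle cannot replace the vectors even approximately. Theorem~\ref{thm:fields} shows that it can replace them exactly over $\F_2$ and $\F_3$ and over no other field. This answers the question about $\F_3$ and $\F_5$ in \cite[Section~6.3]{CDK25}.

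\subsection{Discussion and Significance of Results}

Online embeddings were introduced to explain why advance knowledge of the matroid should not help in the MSP. It is now known that it does not help in the worst case: Singla \cite{Sin26} gave a $4$-competitive algorithm and Huang \cite{Hua26} an $e$-competitive one, both for unknown matroids. Our results show that for general matroids this phenomenon cannot be explained by embeddings. They also show that the exact embedding of binary matroids has no approximate counterpart for general matroids that could serve other online problems.

Three questions remain open. For arbitrary hosts we do not determine the exponent of $n$, which lies between $1/4$ and $1/2$. We have no reason to believe that the exponent $1/9$ is tight. Finally, we do not know whether constant distortion is possible over a fixed finite field with at least four elements.

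\subsection{Related Work}

\paragraph{Matroid Secretary Problem}
Besides the results above, D\"utting et al.~\cite{DPPP26} gave a constant-competitive algorithm for graphic matroids accessed through an oracle, and B\'erczi et al.~\cite{BDL26} obtained the ratio $e$ for linear matroids. We use none of these results.

\paragraph{Embeddings into Special Hosts}
An approximate embedding into a free matroid is the partition property of Abdolazimi et al.~\cite{AKKG23}. Dughmi et al.~\cite{DKP24} showed that it requires distortion $\Omega(r)$ for linear matroids and $\Omega(r/\log r)$ for binary ones, and Cristi et al.~\cite{CDK25} extended this to graphic hosts. These are offline bounds, so they cannot extend to arbitrary hosts.

\paragraph{Tools}
The example of rank three in \cite{CDK25} is a failure of matroid amalgamation, a phenomenon studied by Poljak and Turz\'ik \cite{PT82}. Our rank formula (Lemma~\ref{lem:cover}) is a variant of a construction of Balcan and Harvey \cite{BH18}. The new feature is that it can be made independent of the elements that have not arrived. The counting step in Lemma~\ref{lem:resample} is in the spirit of Lov\'asz's proof \cite{Lov77} of the set-pair inequality of Bollob\'as. The upper bound $O(\sqrt n)$ uses a greedy partition into independent sets, as Nagamochi and Ibaraki \cite{NI92} do for graphs.

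\section{Matroids, Embeddings, and Distortion}

We write $[n]=\{1,\dots,n\}$, and logarithms are in base two. For matroid terminology see \cite{Oxl11}. Without a subscript, $\rank$ and $\spn$ refer to the host.

\paragraph{Online Embeddings}
Fix a class of matroids on $n$ elements. An online embedding consists of a random seed, a host $\BigM$ that may depend on the seed, and a rule for choosing an image $\phi(x_t)\in\BigM$ for the $t$-th element $x_t$ of the input $\M$. The image is a function of the seed and of the ordered restriction of $\M$ to $x_1,\dots,x_t$. We limit neither the size of the host nor the running time, and we may assume that the host has a loop. We assume $r\ge2$ throughout.

\paragraph{Distortion}
Following \cite[Section~7]{CDK25}, the embedding has \emph{distortion} $\beta$ if for every $\M$ in the class, every order and every set $S$,
\begin{align}
\rank(\phi(S))&\le\rank_\M(S)\quad\text{almost surely},\label{eq:up}\\
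\E[\rank(\phi(S))]&\ge\rank_\M(S)/\beta.\label{eq:low}
\end{align}
It is \emph{exact} if $\beta=1$. It has \emph{weak distortion} $\beta$ if \eqref{eq:up} is required only in expectation. This covers maps that, in expectation, stretch ranks by at most $\alpha\ge1$ and shrink them by at most $\beta/\alpha$: run the map with probability $1/\alpha$, and otherwise send everything to the loop. We say \emph{in random order} if the expectations are also taken over a uniformly random arrival order. Both variants make the embedding's task easier.

\begin{lemma}\label{lem:upper}
Matroids with $n$ elements and rank at most $r$ embed online into a free matroid with an added loop, with distortion $\min\{r,2\lceil\sqrt n\rceil\}$.
\end{lemma}
\begin{proof}
Loops always go to the loop. Mapping all other elements to one point gives distortion $r$. For the second bound, let $j=\lceil\sqrt n\rceil$ and add each element to the first of $j$ initially empty sets $I_1,\dots,I_j$ that stays independent, if there is one. The leftover elements are spanned by every $I_i$, so they have rank at most $n/j\le j$. With probability $1/2$ use the one-point map. Otherwise map a uniformly random $I_i$ injectively into the free matroid, and everything else to the loop. Both maps satisfy \eqref{eq:up}. A nonempty independent set $S$ gets expected rank at least $\frac12+\frac{|S|-j}{2j}=\frac{|S|}{2j}$, and \eqref{eq:low} follows by monotonicity.
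\end{proof}

\section{Points on Many Flats}\label{sec:resample}

Fix a matroid. Let $(v_1,\dots,v_k,z)$ be a random tuple with finitely many values. Suppose each value $v$ of the first $k$ coordinates is assigned a flat $F_v$, and each value $z$ an element $y(z)$. We call the tuple \emph{incident} if $y(z)\in F_{v_i}$ for all $i$. For a set or array $U$ of values, let $F_U$ be the span of the flats $F_u$ with $u$ in $U$.

A \emph{resampling} of the tuple is a random $U=(u_1,\dots,u_k)$ obtained as follows. Given the tuple, the $u_i$ are independent, and $u_i$ is drawn from the conditional law of the $i$-th coordinate given $v_1,\dots,v_{i-1}$. If $v_1,\dots,v_k$ are independent, then $U$ is a fresh copy of them, independent of the tuple.

\begin{lemma}\label{lem:resample}
$\Pr[\text{the tuple is incident and }y(z)\notin F_U]\le2^{1-k}\,\E[\rank(F_{v_1})]$.
\end{lemma}
\begin{proof}
Take a complete binary tree of depth $k$. Going down, give each node at depth $i\ge1$ a value drawn from the law of $v_i$ given the values of its ancestors. Give each leaf a value $z$ drawn given its whole path. Use fresh randomness for every draw. For each leaf, the path and $z$ are distributed as the tuple, and the siblings of the nodes on the path form a resampling $U$.

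Call a leaf bad if the event in the lemma holds for it. The path to any other bad leaf passes through one of its siblings, so the element of that other leaf lies in its flat $F_U$. Hence the element of a bad leaf is not spanned by the elements of the other bad leaves. These elements are therefore distinct and independent. They all lie in the union of the two flats at depth one. So the expected number of bad leaves, out of $2^k$, is at most $2\,\E[\rank(F_{v_1})]$.
\end{proof}

For constant $k$ we need a version that applies to events of small probability.

\begin{corollary}\label{cor:dense}
Suppose all flats $F_v$ have rank at most $2^{k-2}$. If $\B$ is a set of incident tuples of probability $\delta>0$, then $\Pr[\text{the tuple is in $\B$ and }y(z)\in F_U]\ge\delta^4/4$.
\end{corollary}
\begin{proof}
Let $Q$ be the law of the tuple and $P$ its law conditioned on $\B$. Let $Q^*$ and $P^*$ be the joint laws of a tuple and its resampling, defined from $Q$ and $P$ respectively. The relative entropy $\mathrm{KL}(P\|Q)$ is $\log(1/\delta)$. By the chain rule, the resampling adds
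\[
\sum_i\E_P\Big[\mathrm{KL}\big(P(v_i\mid v_1,\dots,v_{i-1})\,\big\|\,Q(v_i\mid v_1,\dots,v_{i-1})\big)\Big]\le\mathrm{KL}(P\|Q).
\]
Thus $\mathrm{KL}(P^*\|Q^*)\le2\log(1/\delta)$. Let $\mathcal E$ be the event in the statement. Lemma~\ref{lem:resample} applied to $P$ gives $P^*(\mathcal E)\ge1/2$. By data processing,
$\mathrm{KL}(P^*\|Q^*)\ge P^*(\mathcal E)\log(1/Q^*(\mathcal E))-1$. Hence $\log(1/Q^*(\mathcal E))\le4\log(1/\delta)+2$.
\end{proof}

\section{Matroids with Hidden Incidences}\label{sec:hide}

Let each element $x$ of a finite set $E$ carry a set $J_x$ of \emph{labels}. For a set $L$ of labels, let $E_L=\{x:J_x\cap L\ne\emptyset\}$ be the set of elements it covers, and write $E_v=E_{\{v\}}$. We define the rank of a set as the cheapest way to cover it by labels and single elements.

\begin{lemma}\label{lem:cover}
Let $\Lat$ be a family of label sets that contains $\emptyset$ and is closed under union and intersection. Let $r,\tau$ be positive integers. Suppose $\psi:\Lat\to\mathbb Z$ satisfies:
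\begin{enumerate}
\item[(a)] $\psi(\emptyset)=0$, and $L\mapsto\psi(L)-|E_L|$ is submodular on $\Lat$;
\item[(b)] $\psi(L)\ge0$ if $|L|\le\tau$, and $\psi(L)\ge r$ if $\tau<|L|\le2\tau$.
\end{enumerate}
Then the following is the rank function of a matroid on $E$:
\begin{equation}\label{eq:rho}
\rho(X)=\min\Big\{r,\ \min_{L\in\Lat,\,|L|\le2\tau}\big(\psi(L)+|X\setminus E_L|\big)\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\rho(\emptyset)=0$, and adding an element raises $\rho$ by $0$ or $1$. Submodularity for $X,X'$ follows from monotonicity if one of them has value $r$. Otherwise their minimizers $L,L'$ have size at most $\tau$. So we may use $L\cup L'$ for $X\cup X'$ and $L\cap L'$ for $X\cap X'$. Write
\[
\psi(L)+|X\setminus E_L|=(\psi(L)-|E_L|)+|X\cup E_L|.
\]
The first term obeys the submodular inequality by (a). So does the second, since $X\cup X'\cup E_{L\cup L'}$ is the union of $X\cup E_L$ and $X'\cup E_{L'}$, and $(X\cap X')\cup E_{L\cap L'}$ lies in their intersection.
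\end{proof}

\paragraph{Paying for Pairs in Advance}
Let $G$ be a graph on a set $V$ of $N$ labels, and let $e(L)$ be the number of its edges inside $L$. We will use functions of the form
\begin{equation}\label{eq:psi}
\psi(L)=\sum_{v\in L}c_v-\lambda\,e(L).
\end{equation}
Call a sequence of cliques $J_x$ of $G$ \emph{legal} if each edge lies in at most $\lambda$ of them. Then (a) holds. Indeed, $|E_L|+|E_{L'}|-|E_{L\cup L'}|-|E_{L\cap L'}|$ counts the cliques that meet $L$ and $L'$ but not $L\cap L'$. Each of them contains an edge between $L\setminus L'$ and $L'\setminus L$, and the corresponding expression for $\psi$ is $\lambda$ times the number of such edges.

The function \eqref{eq:psi} does not depend on the sequence. Hence the restriction of \eqref{eq:rho} to a prefix is determined by the cliques in that prefix.

\paragraph{Random Instances}
Fix such a $\psi$ satisfying (b), and a distribution $\D$ on $k$-tuples of labels whose entries form a clique. Draw $J_1,\dots,J_n$ independently from $\D$, and give $x_t$ the labels in $J_t$. A legal prefix extends to a legal sequence of length $n$ by adding empty cliques, so the embedding is defined on it. From the first illegal prefix on, we let $\phi(x_t)$ be the loop. Let $S$ be an independently chosen, uniformly random set of $r$ elements. Given the multiset of tuples and their membership in $S$, the arrival order is uniformly random.

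The \emph{history} at time $t$ consists of the seed and $J_1,\dots,J_{t-1}$. It determines the flats
\[
F_v=\spn\big(\phi(E_v\cap\{x_1,\dots,x_{t-1}\})\big)\qquad(v\in V).
\]
It also determines, for every tuple $J$, the image $y(J)$ that $x_t$ would receive if $J_t=J$. Since $J_t$ is independent of the history, we are in the setting of Section~\ref{sec:resample} with $z=J$.

\begin{lemma}\label{lem:master}
Suppose $\{v\}\in\Lat$ and $\psi(\{v\})\le b$ for all $v\in V$. Suppose the sequence is illegal with probability at most $1/n$, and that with probability at least $1/2$ it is legal and $\rho(S)=r$. If an embedding has weak distortion $\beta$ in random order, then $\E[\rank(\phi(E_v))]\le b+1$ for all $v\in V$. Moreover, for every independently chosen random set $T\subseteq V$,
\[
\frac r{2\beta}\le\E[\rank(\phi(E_T))]+\frac{rN(b+1)}n+r\max_t\Pr[J_t\text{ is incident and }y(J_t)\notin F_T].
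\]
\end{lemma}
\begin{proof}
On legal sequences $\rho(E_v)\le b$, and illegal ones contribute at most $n\cdot\frac1n$. This gives the first claim. If $J_t$ is not incident, then $x_t$ raises the rank of the image of some $E_v$. So the expected number of such $t$ is at most $N(b+1)$. Finally, $\rank(\phi(S))$ is at most $\rank(\phi(E_T))$ plus the number of $x_t\in S$ with $\phi(x_t)\notin\spn(\phi(E_T))$, and this span contains $F_T$ at all times. Take expectations and use \eqref{eq:low}.
\end{proof}

The complete graph already gives a polynomial lower bound.

\begin{theorem}\label{thm:size}
Every online embedding of $n$-element matroids has weak distortion $\Omega(n^{1/4}/\log^{3/2}n)$, even in random order.
\end{theorem}
\begin{proof}
Let $n$ be large, and put
\[
k=\lceil\log n\rceil,\quad N=k\lceil\sqrt n\rceil,\quad\tau=\lfloor n^{1/4}/\sqrt k\rfloor,\quad b=2k\tau,\quad r=k\tau^2\le\sqrt n.
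\]
Let $G$ be complete, $\Lat=2^V$, and $\psi(L)=b|L|-k\binom{|L|}2$. For $|L|\le2\tau$ we have $\psi(L)\ge k\tau|L|$, so (b) holds. Let $\D$ draw $k$ independent uniform labels.

A given pair of labels lies in at most one tuple in expectation. So the sequence is illegal with probability at most $N^2/k!\le1/n$. Similarly, except with probability $N/k!$, each label covers at most $k$ elements of $S$, and then $\rho(S)=r$.

Let $T$ consist of $k$ independent uniform labels. It is a resampling of every $J_t$. Lemmas~\ref{lem:resample} and~\ref{lem:master} give
$\frac r{2\beta}\le(b+1)\big(k+\frac{rN}n+r2^{1-k}\big)=O(kb)$. Hence $\beta=\Omega(\tau/k)$.
\end{proof}

\section{Online Embeddings of Rank-$r$ Matroids}

\begin{theorem}\label{thm:main}
For every $r$ there is $n=r^{O(1)}$ such that every online embedding of the $n$-element matroids of rank at most $r$, into any host, has distortion $\Omega(r)$, even in random order.
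\end{theorem}

\begin{theorem}\label{thm:weak}
For every $r$ there is $n=2^{O(\log^3r)}$ such that every online embedding of the $n$-element matroids of rank at most $r$, into any host, has weak distortion $\Omega(r/\log^4r)$, even in random order.
\end{theorem}

On the complete graph, condition (b) forces $b=\Omega(\sqrt r)$. To make $b$ independent of $r$, we use a graph whose small subgraphs are sparse, but in which any $O(k^2)$ vertices have many common neighbors. We also add \emph{groups} of labels that jointly have low rank. They defeat embeddings that color the labels and keep only the monochromatic cliques.

\subsection{The Instance}\label{sec:instance}

Let $k\ge3$ and $\kappa=k^2+k$. Let $m\ge r$ be an integer such that $m/\kappa$ exceeds a sufficiently large absolute constant. Put
\[
p=m^{-24},\quad N=p^{-2\kappa},\quad n=mN,\quad g=2m^2,\quad\tau=(g+1)r,\quad b=57\kappa.
\]
Let $\Gamma(X)$ be the set of common neighbors of $X$, with $\Gamma(\emptyset)=V$. The next lemma follows from routine union bounds, given in Appendix~\ref{app}.

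\begin{lemma}\label{lem:graph}
There are a graph $G$ on a set $V$ of $N$ labels and a list of $N$ subsets of $V$, called groups, each of size at most $g$, such that:
\begin{enumerate}
\item[(i)] If $|X|\le\kappa$, then $|\Gamma(X)|$ lies between $(1-\frac1m)Np^{|X|}$ and $(1+\frac1m)Np^{|X|}$.
\item[(ii)] Every set of at least $N/m$ labels meets all but at most $N/m$ groups.
\item[(iii)] If $W$ is a set of groups, $Z\subseteq V$ and $s=|W|+|Z|\le2\tau$, then $|\bigcup W|\ge(g-3)|W|$ and $e(Z\cup\bigcup W)\le8\kappa s$.
\end{enumerate}
\end{lemma}

\paragraph{The Rank Function}
Treat the groups as extra labels, which no element carries. Let $\Lat$ consist of the sets $L=W\sqcup Y$, where $W$ is a set of groups and $\bigcup W\subseteq Y\subseteq V$. It is closed under union and intersection. Define
\[
\psi(W\sqcup Y)=b|Y|-b(g-4)|W|-7e(Y),
\]
which has the form \eqref{eq:psi} with $\lambda=7$. Let $s(L)=|W|+|Y\setminus\bigcup W|$, so that $s(L)\le|L|\le(g+1)s(L)$. For $|L|\le2\tau$, property (iii) gives
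\begin{equation}\label{eq:size}
\psi(L)\ge(b-56\kappa)s(L)\ge s(L).
\end{equation}
This proves (b). On legal sequences, $\rho(E_v)\le b$ for each $v\in V$. Also $\rho(E_A)\le4b$ for each group $A\subseteq V$, by taking $W=\{A\}$ and $Y=A$.

\paragraph{The Distribution}
Let $\D$ draw $J=(v_1,\dots,v_k)$ by choosing $v_i$ uniformly from $\Gamma(\{v_1,\dots,v_{i-1}\})$. In particular $v_1$ is uniform on $V$. By (i), each step picks any given label with probability at most $2/(Np^k)\le2N^{-7/8}$.

We check the hypotheses of Lemma~\ref{lem:master}. The expected number of tuples containing a given edge is at most $4k^2nN^{-7/4}\le N^{-1/2}$. So some edge lies in eight tuples with probability at most $N^2N^{-4}\le1/n$. Two given tuples share a label or meet a common group with probability at most $2N(2gkN^{-7/8})^2\le N^{-1/2}$. Except with probability $r^2N^{-1/2}$, no two elements of $S$ do so. Then each $L$ covers at most $s(L)$ elements of $S$, and $\rho(S)=r$ by \eqref{eq:size}.

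A resampling of $J$ is now far from independent of $J$. However, $k$ resamplings are nearly independent of each other.

\begin{lemma}\label{lem:mix}
Let $J\sim\D$, and let $\UU=(U^1,\dots,U^k)$ be resamplings of $J$ that are independent given $J$. Then $\UU$ is within total variation distance $\eps=2\kappa/m$ of uniform on $V^{k\times k}$.
\end{lemma}
\begin{proof}
Fix any array $(u^j_i)$. A tuple $J$ can occur with it exactly when each $v_i$ is adjacent to $v_1,\dots,v_{i-1}$ and to all $u^j_{i'}$ with $i'>i$. These are at most $i-1+k(k-i)\le\kappa$ labels. By (i), the number of such $J$ is at least $(1-\frac1m)^kN^kp^{(k+1)\binom k2}$. Each occurs together with the array with probability at least
$\big((1+\frac1m)^kN^kp^{\binom k2}\big)^{-(k+1)}$.
So every array has probability at least $(1-\frac1m)^{k+\kappa}N^{-k^2}\ge(1-\eps)N^{-k^2}$.
\end{proof}

Let $Q$ be the law of $(\UU,J)$ in Lemma~\ref{lem:mix}. Let $\widetilde Q$ be the law in which $\UU$ is uniform and $J$ has the same conditional law given $\UU$. The two laws are within distance $\eps$. We will apply Section~\ref{sec:resample} a second time, to the tuple $(U^1,\dots,U^k,J)\sim\widetilde Q$ with flats $F_{U^j}$ and element $y(J)$. Its resampling is a uniform array $\UU'$, independent of $(\UU,J)$.

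\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

We may assume that $r$ is large. Take $k=22$, so that $b=28842$ and $kb\le2^{k-2}$. Put
\[
B=k^2b,\qquad\theta=\frac1{4r^4},\qquad\gamma=\frac{\theta^{4k}}{128},\qquad m=\lceil Br/\gamma\rceil.
\]
Then $n=r^{O(1)}$ and $\eps\le\gamma$. By \eqref{eq:up}, almost surely $\rank(\phi(E_v))\le b$ for all $v\in V$ and $\rank(\phi(E_A))\le4b$ for all groups $A$. This includes illegal sequences, whose elements after the longest legal prefix go to the loop.

Fix a time and a history. In the next two lemmas, the measure of a set of tuples is its probability under $\D$.

\begin{lemma}\label{lem:class}
Every set $\B$ of incident tuples of measure at least $1/r$ has a subset $\B'$ of measure at least $\gamma$ with $\rank(y(\B'))\le B$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:dense}, $\Pr_Q[J\in\B,\ y(J)\in F_{U^1}]\ge\theta$. The $U^j$ are independent given $J$, so Jensen's inequality gives
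\[
\Pr\nolimits_Q[J\in\B,\ y(J)\in F_{U^j}\text{ for all }j]\ge\theta^k.
\]
Under $\widetilde Q$ this event has probability at least $\theta^k-\eps\ge\theta^k/2$. The flats $F_{U^j}$ have rank at most $kb\le2^{k-2}$, so Corollary~\ref{cor:dense} applies again. It shows that
\[
\Pr\nolimits_{\widetilde Q}[J\in\B,\ y(J)\in F_{\UU'}]\ge\theta^{4k}/64=2\gamma.
\]
Under $Q$, with $\UU'$ still independent and uniform, this probability is at least $2\gamma-\eps\ge\gamma$. Fix a value of $\UU'$ that attains it. The flat $F_{\UU'}$ has rank at most $k^2b=B$.
\end{proof}

The images of most incident tuples therefore lie in $1/\gamma$ flats of constant rank. A constant number of groups spans almost all of these images at once.

\begin{lemma}\label{lem:groups}
Let $T$ be the union of $B$ independent uniformly random groups, and let $J\sim\D$ be independent of $T$. Then $\Pr[J\text{ is incident and }y(J)\notin F_T]\le3/r$.
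\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:class} repeatedly. This partitions the incident tuples into a remainder of measure less than $1/r$ and at most $1/\gamma$ classes, each with an image of rank at most $B$.

Fix a class and reveal the groups one at a time. Call a tuple $J$ of the class \emph{spanned} if $y(J)\in F_{T'}$, where $T'$ is the union of the groups revealed so far. Suppose the unspanned tuples have measure at least $1/m$. Since $v_1$ is uniform, they have at least $N/m$ distinct first labels. By (ii), the next group contains one of these labels except with probability $1/m$. In that case an unspanned tuple becomes spanned, because it is incident. The rank of the image of the spanned tuples then increases.

After $B$ increases the whole class is spanned. So, except with probability $B/m$, the unspanned part of the class ends with measure less than $1/m$. The classes have total measure at most $1$. Hence the probability in the lemma is at most $\frac1r+\frac Bm+\frac1{\gamma m}\le\frac3r$.
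\end{proof}

The distribution of $T$ does not depend on the time or the history, and $\rank(\phi(E_T))\le4bB$. Lemma~\ref{lem:master} now gives
\[
\frac r{2\beta}\le4bB+\frac{r(b+1)}m+3\le4bB+4.
\]
Since $b$ and $B$ are absolute constants, $\beta=\Omega(r)$.\qed

\subsection{Proof of Theorem~\ref{thm:weak}}

Let $r$ be large, $k=\lceil\log r\rceil$ and $m=2\kappa r$. Then $n=2^{O(\log^3r)}$ and $\eps=1/r$. Fix a time, and now also average over the history. By Lemma~\ref{lem:master}, $\E[\rank(F_v)]\le b+1$ for each $v$. Lemma~\ref{lem:resample} and a union bound over $j$ give
\[
\Pr\nolimits_Q[J\text{ is incident and }y(J)\notin F_{U^j}\text{ for some }j]\le k2^{1-k}(b+1).
\]
Lemma~\ref{lem:resample} applied to $\widetilde Q$ gives
\[
\Pr\nolimits_Q[y(J)\in F_{U^j}\text{ for all }j\text{, and }y(J)\notin F_{\UU'}]\le2^{1-k}k(b+1)+\eps.
\]
Let $T$ be the set of entries of $\UU'$. By Lemma~\ref{lem:master},
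\[
\frac r{2\beta}\le(b+1)\Big(k^2+\frac rm+4k\Big)+1=O(k^4).\tag*{\qed}
\]

\section{Representable Matroids}

Section~\ref{sec:linear} treats representable inputs over infinite fields, Section~\ref{sec:fields} treats exact embeddings over all fields, and Section~\ref{sec:linhost} treats representable hosts.

\subsection{Infinite Fields}\label{sec:linear}

\begin{theorem}\label{thm:linear}
Let $\F$ be an infinite field. For every $r$ there is $n$ such that every online embedding of the $\F$-representable $n$-element matroids of rank at most $r$, into any host, has weak distortion $\Omega(r^{1/9}/\log r)$.
\end{theorem}

Here the order is adversarial. The idea is that the number of conditions that $j$ lines impose on plane curves of degree $d$ depends only on $j$ and $d$. In particular, it does not reveal which lines are concurrent. It suffices to treat the following values of $r=\Theta(d^9)$, for large $d$:
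\[
D=\tbinom{d+2}2,\quad D'=D+d,\quad C=2dD'^3,\quad r=CD,\quad k=\lceil\log r\rceil\le d,\quad m=kr.
\]

\paragraph{Elements and Labels}
The labels are $V=[m]^r$. There are $r$ epochs. For each epoch $t$, fix a map $\pi_t:[m]\to[r]$ with fibers of size $k$. A \emph{$t$-block} is a set of $m$ labels that agree outside coordinate $t$. Epoch $t$ has one element for each $t$-block $\Lambda$ and each $a\in[r]$. This element carries the $k$ labels $v\in\Lambda$ with $\pi_t(v(t))=a$, and we say that its \emph{column} is $(t,a)$.

\paragraph{Points and Lines}
Take parameters $\xi_{t,a},\eta_{t,a},\alpha_{t,j}$, and define affine functions of $X$ by
\[
w_{t,j}(X)=\eta_{t,\pi_t(j)}+\alpha_{t,j}\,(X-\xi_{t,\pi_t(j)}),\qquad\ell_v=\sum_tw_{t,v(t)}.
\]
Identify an element of column $(t,a)$ with the point $(\xi_{t,a},\ell_v(\xi_{t,a}))\in\F^2$, where $v$ is any of its labels. The choice of $v$ does not matter. The \emph{special lines} are the graphs of the $\ell_v$ and the vertical lines $X=\xi_{t,a}$. For a set $Y$ of points, let $f(Y)$ be the rank of the matrix that evaluates the $D$ monomials of degree at most $d$ on $Y$.

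Since $\F$ is infinite, we can choose the parameters generically, in the following sense. Every minor of this matrix that is a nonzero polynomial in the parameters is nonzero. The special lines are distinct. Each element lies only on the special lines given by its labels and its column, since any other incidence is a nontrivial polynomial equation. In particular, the points are distinct.

\begin{lemma}\label{lem:generic}
If a set $Z$ of at least $C$ elements has at most $d$ elements on each special line, then $f(Z)=D$.
\end{lemma}
\begin{proof}
Choose $Z'\subseteq Z$ consisting of $2D'^3$ elements in distinct columns, and fix a label $v_z$ of each $z\in Z'$. For a set $\mathcal T$ of columns, call labels $v,v'$ \emph{$\mathcal T$-equivalent} if, whenever $v(t)\ne v'(t)$, we have $\pi_t(v(t))=\pi_t(v'(t))=a$ for some $(t,a)\in\mathcal T$.

Suppose $v_z$ and $v_{z'}$ are equivalent for the set formed by the columns of $z$ and $z'$. Then their epochs $t,t'$ differ, and replacing coordinate $t$ of $v_z$ by that of $v_{z'}$ gives a label of both elements. So if $z,z'$ share no label, then either $v_z,v_{z'}$ are never equivalent, or there is a third column that $\mathcal T$ must contain for them to be equivalent. Each $z$ shares a label with at most $kd\le2D'$ others.

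Take a uniformly random $D'$-subset $Z''$ of $Z'$, and let $\mathcal T$ be its set of columns. The expected number of pairs in $Z''$ whose fixed labels are $\mathcal T$-equivalent is at most $\binom{D'}2\frac{3D'}{2D'^3-2}<1$. Fix $Z''$ with no such pair.

By genericity, it suffices to find one setting of the parameters with $f(Z'')=D$. For each $(t,a)\in\mathcal T$, make all $w_{t,j}$ with $\pi_t(j)=a$ the same affine function. The labels $v_z$ for $z\in Z''$ are inequivalent, so we can do this while giving the lines $\ell_{v_z}$ distinct slopes. Now $(\xi_{t,a},\eta_{t,a})$ can move along the graph of that function without changing any $\ell_v$. So each $z\in Z''$ can be placed anywhere on its line, independently of the others.

Place the points one at a time. While fewer than $D$ are placed, some nonzero polynomial of degree at most $d$ vanishes on them. It vanishes identically on at most $d$ lines, and more than $d$ lines are unused. So we can place the next point where it is nonzero, which raises the rank. After $D$ steps the rank is $D$.
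\end{proof}

Let $\M$ be the union of $C$ copies of the matroid with rank function $f$. By the matroid union theorem (see \cite{Oxl11}), its rank function is $\rho(X)=\min_{Y\subseteq X}(Cf(Y)+|X\setminus Y|)$. A union of matroids representable over an infinite field is representable over that field \cite{PW70}. Let $h(j)=D-\binom{d-j+2}2$.

\begin{lemma}\label{lem:formula}
We have $\rho(X)=\min\{r,\min_L(Ch(|L|)+|X\setminus\bigcup L|)\}$, where $L$ ranges over the sets of at most $d$ special lines.
\end{lemma}
\begin{proof}
Among polynomials of degree at most $d$, the multiples of the product of the equations of $j\le d$ lines have codimension $h(j)$. So $f(X\cap\bigcup L)\le h(|L|)$, which proves ``$\le$''.

Conversely, let $Y$ attain the minimum in the definition of $\rho(X)$. If $f(Y)=D$, then $\rho(X)\ge r$. Otherwise, let $L$ be the set of special lines with more than $d$ points of $Y$. Every polynomial of degree at most $d$ that vanishes on $Y$ is a multiple of their product. So $|L|\le d$ and $f(Y)\ge h(|L|)$, with strict inequality if $Y\not\subseteq\bigcup L$. By Lemma~\ref{lem:generic}, $|Y\setminus\bigcup L|<C$. Hence $Cf(Y)\ge Ch(|L|)+|Y\setminus\bigcup L|$, which proves ``$\ge$''.
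\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Choose the $\pi_t$ independently and uniformly. Present the epochs in order, listing the pairs $(\Lambda,a)$ in a fixed order. By Lemma~\ref{lem:formula}, the matroid on the first $t$ epochs depends only on $\pi_1,\dots,\pi_t$, and $\rho(E_v)\le b:=C(d+1)$.

Choose a uniformly random epoch $t$ and $t$-block $\Lambda$. Let $S$ be the set of their $r$ elements. No special line contains two of them, so $\rho(S)=r$.

For each epoch, let $F_v$ be the span of the images of the elements of $E_v$ from earlier epochs. Call an element incident if its image lies in $F_v$ for each of its labels $v$. Each label is carried by one element per epoch, so in expectation at most $|V|b$ elements are not incident. There are $r|V|/k$ elements, so in expectation at most $kb$ elements of $S$ are not incident.

Now fix $t,\Lambda,a$, the seed and $\pi_1,\dots,\pi_{t-1}$. Apply Lemma~\ref{lem:resample} with $z=\pi_t$, with $y(z)$ the image of the element $(\Lambda,a)$, and with $v_1,\dots,v_k$ its labels in random order. They form a uniform tuple of distinct labels of $\Lambda$. Given the tuple, its resampling is within distance $k^2/m=k/r$ of a tuple $T$ of $k$ independent uniform labels of $\Lambda$. Averaging over the seed and the earlier epochs, the element is incident and mapped outside $F_T$ with probability at most $2^{1-k}b+k/r$. Since $\E[\rank(F_T)]\le kb$,
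\[
r/\beta\le\E[\rank(\phi(S))]\le kb+kb+2b+k\le5kb.
\]
Thus $\beta\ge(d+2)/(10k)$.
\end{proof}

\subsection{Exact Embeddings}\label{sec:fields}

\begin{theorem}\label{thm:fields}
Let $\F$ be a field and $n\ge7$. The $\F$-representable $n$-element matroids have an exact online embedding if and only if $|\F|\le3$.
\end{theorem}

The binary case, and the negative answer in characteristic at least $7$, are due to \cite{CDK25}. For the negative direction we use their argument on a different configuration.

\begin{proof}
Over $\F_2$ and $\F_3$, any two representations of a matroid in $\F^n$ differ by an invertible linear map and nonzero scalings of the vectors \cite{BL76}. Suppose $\phi$ represents the current prefix in $\F^n$. When $x$ arrives, take any representation of the longer prefix. After an invertible linear map it agrees with $\phi$ up to scalings. Let $\phi(x)$ be the resulting vector of $x$.

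If $|\F|\ge4$, take $c,c'\notin\{0,1\}$. Present the vectors $(s,0,1)$ for $s=0,1,c$, and then $(s,1,1)$ for $s=0,1,c'$. Call their images $a_1,a_2,a_3,b_1,b_2,b_3$. The matroid so far consists of two disjoint three-point lines in rank three, whether or not $c=c'$. Next present $(0,1,0)$, followed by loops. Let $y$ be its image when $c=c'$, and $y'$ its image when $c\ne c'$. Both are non-loops on the lines $\spn\{a_1,b_1\}$ and $\spn\{a_2,b_2\}$, whose union has rank three. By submodularity $y$ and $y'$ are parallel. But $y$ lies in $\spn\{a_3,b_3\}$ and $y'$ does not.
\end{proof}

\subsection{Representable Hosts}\label{sec:linhost}

For representable hosts, the dependence on $n$ in Lemma~\ref{lem:upper} is nearly optimal.

\begin{theorem}\label{thm:linhost}
For every $n\ge2$ there is an $n$-element matroid whose randomized embeddings into representable hosts all have distortion $\Omega(\sqrt{n/\log n})$, even offline.
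\end{theorem}
\begin{proof}
Let $n$ be large, $q=\lceil10\log n\rceil$, $r=\lfloor\sqrt{nq}/3\rfloor$ and $N=\lceil n^3(r/q)^q\rceil$. For each of $N$ labels $v$, let $E_v$ be an independent uniform $q$-subset of $[n]$. For $1\le j\le2r$, the probability that some $j$ of these sets lie in a set of size $2j$ is at most
\[
N^jn^{2j}(4r/n)^{qj}\le\big(2n^5(4/9)^q\big)^j.
\]
There are at most $2^{n^3/4}$ representable matroids on $[n]$ \cite{Nel18}. If more than a $(q/r)^q$ fraction of the $q$-sets are independent in one of them, then all $E_v$ are dependent in it with probability at most $e^{-n^3}$. So we can fix the sets $E_v$ to avoid both kinds of event.

Apply Lemma~\ref{lem:cover} to all label sets, with $\psi(L)=|E_L|-|L|$ and $\tau=r$. Since $|E_L|\ge2|L|$ for $|L|\le2r$, condition (b) holds and $\rho(X)\ge\min\{r,|X|/2\}$. Each $E_v$ is dependent. By \eqref{eq:up}, it is also dependent in the representable matroid with rank function $X\mapsto\rank(\phi(X))$. So at most a $(q/r)^q$ fraction of the $q$-sets are independent there.

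Let $S$ be a uniformly random $r$-set and $Y=\max\{0,\rank(\phi(S))-q\}$. A random $q$-subset of $S$ is independent in that matroid with probability at least $(Y/r)^q$. Jensen's inequality gives $\E[Y]\le q$. Hence $r/(2\beta)\le\E[\rank(\phi(S))]\le2q$.
\end{proof}

\begin{thebibliography}{DPPP26}

\bibitem[AKKG23]{AKKG23}
Dorna Abdolazimi, Anna R. Karlin, Nathan Klein, and Shayan Oveis Gharan. Matroid partition property and the secretary problem. In \emph{ITCS}, 2023.

\bibitem[BDL$^+$26]{BDL26}
Krist\'of B\'erczi, Shaddin Dughmi, Vasilis Livanos, Jos\'e A. Soto, and Victor Verdugo. The strong secretary conjecture is true for linear matroids. arXiv:2609.20797, 2026.

\bibitem[BH18]{BH18}
Maria-Florina Balcan and Nicholas J. A. Harvey. Submodular functions: Learnability, structure, and optimization. \emph{SIAM J. Comput.}, 47(3):703--754, 2018.

\bibitem[BIK07]{BIK07}
Moshe Babaioff, Nicole Immorlica, and Robert Kleinberg. Matroids, secretary problems, and online mechanisms. In \emph{SODA}, 2007.

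\bibitem[BL76]{BL76}
Thomas Brylawski and Dean Lucas. Uniquely representable combinatorial geometries. In \emph{Teorie Combinatorie}, Accademia Nazionale dei Lincei, 1976.

\bibitem[Bou85]{Bou85}
Jean Bourgain. On Lipschitz embedding of finite metric spaces in Hilbert space. \emph{Isr. J. Math.}, 52:46--52, 1985.

\bibitem[CDK$^+$25]{CDK25}
Andr\'es Cristi, Paul D\"utting, Robert Kleinberg, Renato Paes Leme, and Neel Patel. Online matroid embeddings. arXiv preprint, July 2024; version of October 2025.

\bibitem[DKP24]{DKP24}
Shaddin Dughmi, Yusuf Hakan Kalayci, and Neel Patel. Limitations of stochastic selection problems with pairwise independent priors. In \emph{STOC}, 2024.

\bibitem[DPPP26]{DPPP26}
Paul D\"utting, Renato Paes Leme, Martin P\'al, and Neel Patel. Graphic matroid secretary without the graph. arXiv:2608.11413, 2026.

\bibitem[Hua26]{Hua26}
Zhiyi Huang. Settling the matroid secretary problem. arXiv:2609.30421, 2026.

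\bibitem[IMSZ10]{IMSZ10}
Piotr Indyk, Avner Magen, Anastasios Sidiropoulos, and Anastasios Zouzias. Online embeddings. In \emph{APPROX-RANDOM}, 2010.

\bibitem[Lov77]{Lov77}
L\'aszl\'o Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, Academic Press, 1977.

\bibitem[Nel18]{Nel18}
Peter Nelson. Almost all matroids are nonrepresentable. \emph{Bull. London Math. Soc.}, 50, 2018. arXiv:1605.04288.

\bibitem[NI92]{NI92}
Hiroshi Nagamochi and Toshihide Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7:583--596, 1992.

\bibitem[Oxl11]{Oxl11}
James Oxley. \emph{Matroid Theory}. Second edition, Oxford University Press, 2011.

\bibitem[PT82]{PT82}
Svatopluk Poljak and Daniel Turz\'ik. A note on sticky matroids. \emph{Discrete Math.}, 42:119--123, 1982.

\bibitem[PW70]{PW70}
M. J. Piff and D. J. A. Welsh. On the vector representation of matroids. \emph{J. London Math. Soc.}, 2:284--288, 1970.

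\bibitem[Sin26]{Sin26}
Sahil Singla. The matroid secretary conjecture is true. arXiv:2609.14555, 2026.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:graph}}\label{app}

Include each edge of $G$ independently with probability $p$. Independently, let each group be the set of values of $g$ uniform draws from $V$. We show that each property fails with probability $o(1)$ as $m\to\infty$, uniformly in $k$.

\paragraph{Property (i)}
The size of $\Gamma(X)$ is binomial with $N-|X|$ trials and success probability $p^{|X|}\ge N^{-1/2}$. By the Chernoff bound, it leaves the stated range with probability $\exp(-\Omega(\sqrt N/m^2))$. There are at most $(N+1)^\kappa$ sets $X$, and $\sqrt N/m^2=m^{24\kappa-2}$ dominates $\kappa\log(N+1)$.

\paragraph{Property (ii)}
A fixed collection of at least $N/m$ groups avoids a fixed set of at least $N/m$ labels with probability at most $\exp(-gN/m^2)=e^{-2N}$. There are at most $4^N$ such pairs.

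\paragraph{Property (iii)}
Since $r\le m$, we have $2g\tau\le12m^5\le m^6$. Fix $w$ groups, with $1\le w\le2\tau$. The probability that at least $3w$ of their $gw$ draws repeat an earlier value is at most
\[
\binom{gw}{3w}\Big(\frac{gw}N\Big)^{3w}\le\Big(\frac{m^{12}}N\Big)^{3w}\le N^{-2w}.
\]
There are at most $N^w$ choices of these groups, and $\sum_{w\ge1}N^{-w}=o(1)$.

Now condition on the groups, and fix $W$ and $Z$ with $1\le s\le2\tau$. The set $Z\cup\bigcup W$ has at most $gs\le m^6$ labels. It spans at least $8\kappa s$ edges with probability at most
\[
(m^{12}p)^{8\kappa s}=p^{4\kappa s}=N^{-2s}.
\]
There are at most $(2N)^s$ choices of $W$ and $Z$, and $\sum_{s\ge1}(2/N)^s=o(1)$.\qed

\end{document}
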